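\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ep}{\varepsilon}
\newcommand{\tail}{\overline\Phi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title[The optimal exponent in concentration inequalities]{The optimal exponent in concentration inequalities on the sphere and on products of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aubrun, Jenkinson and Szarek proved that, for $n\ge3$, a $1$-Lipschitz function on $S^{n-1}$ exceeds its median by $t$ with probability at most $\frac12e^{-ct^2/2}$, and differs from its mean by $t$ with probability at most $e^{-ct^2/2}$, where $c=n$. We show that both bounds hold with the larger exponent $c=n-1+\sqrt{(n\log n)/3}$. On a product of $k$ spheres they hold with $c=n-1$, which is the best value independent of $k$. For both bounds we find the second term of the optimal exponent, with its exact constant, whenever $nk\to\infty$. In particular, the least dimension from which the exponent $n$ is valid on $k$ spheres is asymptotic to $3k/(2\log k)$.
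\end{abstract}
\maketitle

\section{Introduction and the main results}

Concentration of measure on the sphere is usually applied through subgaussian tail bounds, and this paper is about the best exponent in those bounds. Let $X=(S^{n-1})^k$ carry the geodesic distance of the Riemannian product and the normalized volume $\sigma$. We ask for which $c$ the inequalities
\begin{align}
\sigma(f\ge M+t)&\le\tfrac12e^{-ct^2/2},\label{med}\\
\sigma(|f-\E f|\ge t)&\le e^{-ct^2/2}\label{mean}
\end{align}
hold for all $t>0$ and all $1$-Lipschitz $f:X\to\R$, where $M$ is a median of $f$. Letting $t\to0$ shows that the factors $\frac12$ and $1$ cannot be lowered. Our starting point is the main result of Aubrun, Jenkinson and Szarek \cite{AJS}, which sharpens the classical bound from \cite{MS}.

\begin{fact}\label{AJS}
If $k=1$ and $n\ge3$, then \eqref{med} and \eqref{mean} hold with $c=n$.
\end{fact}

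Two questions are left open in \cite[Section 4]{AJS}. Given $\xi>0$, from which dimension on does \eqref{med} hold on the sphere with $c=n+\xi$? Given $k$, from which dimension on does it hold with $c=n$, and does that threshold stay bounded as $k$ grows? We answer both. First, the exponent in Fact \ref{AJS} can be increased in every dimension.

\begin{theorem}\label{sphere}
If $k=1$ and $n\ge3$, then \eqref{med} and \eqref{mean} hold with
\[c=n-1+\sqrt{\frac{n\log n}3}>n.\]
\end{theorem}

The square root is asymptotically exact. This is a special case of our main result.

\begin{theorem}\label{main}
Let $n\ge3$ and $k\ge1$, and let $c(n,k)$ be the largest valid exponent in either \eqref{med} or \eqref{mean}.

{\rm(i)} We always have $c(n,k)>n-1$.

{\rm(ii)} As $nk\to\infty$,
\[c(n,k)=n-1+(1+o(1))\sqrt{\frac{a_n\log(nk)}{3k}},\qquad a_n:=\frac{n(n^2-n+1)}{(n+1)(n+2)}.\]
In particular, for every $n\ge3$ the best exponent valid for all $k$ is $n-1$.
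\end{theorem}

No relation between $n$ and $k$ is assumed in (ii), and either may stay fixed. Since $a_n\sim n$, the two thresholds follow at once.

\begin{corollary}
For each of \eqref{med} and \eqref{mean}, the least dimension from which the exponent $n+\xi$ is valid on $S^{n-1}$ is asymptotic to $3\xi^2/(2\log\xi)$ as $\xi\to\infty$. The least dimension from which the exponent $n$ is valid on $(S^{n-1})^k$ is asymptotic to $3k/(2\log k)$ as $k\to\infty$.
\end{corollary}

\begin{remark}
Here is what was known uniformly in $k$. Gromov's comparison theorem gives \eqref{med} with $c=n-2$ \cite{AJS}. The sharp Gaussian-type isoperimetric inequality of Barthe and Maurey (Fact \ref{BM} below) gives $c\approx n-\frac32$. The log-Sobolev inequality has constant $n-1$, but the usual argument loses a factor $2$ in \eqref{mean}. In \eqref{med} it loses an unbounded factor, since passing from the mean to the median shifts $t$. Yu determined the large deviation exponents of general product spaces \cite{Yu1} and, recently, the isoperimetric profile of $X$ near half volume \cite{Yu2}; see the latter paper also for its small volume asymptotics. These results do not reach the precision needed here. \qed
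\end{remark}

The difficulty with the median is overcome by the next inequality. Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and let $\tail=1-\Phi$.

\begin{theorem}\label{gauss}
Let $n\ge2$ and $k\ge1$. If $A,B\subset X$ are disjoint Borel sets with $\sigma(A)=\tail(\alpha)$ and $\sigma(B)=\tail(\beta)$, where $\alpha,\beta\in\R$, then
\[(n-1)\dist(A,B)^2\le(\alpha+\beta)^2+\frac{12}{n-1}.\]
Moreover, if $f$ is $1$-Lipschitz with median $M$ and $t>0$, then
\begin{equation}\label{gtail}
\sigma(f\ge M+t)\le e^{16/(n-1)}\,\tail\big(t\sqrt{n-1}\big).
\end{equation}
\end{theorem}

\begin{remark}
(i) A hemisphere and the complement of a thin neighbourhood of it show that the additive term cannot be dropped. (ii) As a bound independent of $k$, \eqref{gtail} is sharp for every $t$ up to the factor $e^{16/(n-1)}$; see the end of Section \ref{sec:opt}. (iii) Theorem \ref{gauss} includes the torus, $n=2$, but we do not prove Theorem \ref{main} in that case. \qed
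\end{remark}

Theorem \ref{gauss} is proved by induction on $k$ from a functional inequality on one sphere, a scheme familiar from \cite{Maurey,BM}. The main step is an identity which forces the extremal functions to be constant, in the spirit of the rigidity arguments of \cite{BV}. The same identity produces the constant $a_n$. For the mean we use a covariance argument, related to \cite{BGH}, and a refinement of the Herbst argument. Several computations are deferred to the Appendix.

\section{Deviation from the median: proof of Theorem \ref{gauss}}\label{sec:med}

From now on $d=n-1$ and $J=[-\pi/2,\pi/2]$. The latitude on $S^d$ has the law $\nu$ on $J$ with density $\cos^{d-1}\theta/(2I)$, where $I=\int_0^{\pi/2}\cos^{d-1}\theta\dd\theta$. Put
\[\kappa_0=\kappa_0(d)=\frac{\pi}{2I^2}=\frac{2\,\Gamma(\frac{d+1}2)^2}{\Gamma(\frac d2)^2}.\]
Its values for $d=1,2,3$ are $2/\pi$, $\pi/2$, $8/\pi$. Standard properties of Wallis integrals give $d-\frac12\le\kappa_0<d$ and $\kappa_0(d)\kappa_0(d+1)=d^2$. The following is due to Barthe and Maurey \cite{BM}; see also \cite[Section 2.2]{Barthe}.

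\begin{fact}\label{BM}
For every $k$, the isoperimetric profile of $X$ is at least $\sqrt{\kappa_0}\,\varphi\circ\Phi^{-1}$. Hence each $1$-Lipschitz function on $X$ has the law of $Q(Z/\sqrt{\kappa_0})$, where $Z$ is standard normal and $Q$ is nondecreasing and $1$-Lipschitz.
\end{fact}

\subsection{Extremal pairs}\label{sec:pairs}
Let $\Lambda$ be an even convex $C^1$ function on $\R$. Call a pair $(g,h)$ of continuous functions on $J$ \emph{admissible} if $g(x)+h(y)\le\Lambda(y-x)$ for all $x,y$. Replacing $g$ by $\inf_y(\Lambda(y-\cdot)-h(y))$, and then doing the same to $h$, increases both functions and gives a $\Lambda'(\pi)$-Lipschitz admissible pair.

Problems on the sphere reduce to such pairs. Suppose that $g,h$ are bounded Borel functions on $S^d$ with $g(x)+h(y)\le\Lambda(\dist(x,y))$. Let $g^*$ be the nonincreasing rearrangement of $g$ on $(J,\nu)$, and $h^*$ the nondecreasing rearrangement of $h$. For interior points $x,y$ of $J$, L\'evy's isoperimetric inequality shows that $\{g\ge g^*(x)\}$ and $\{h\ge h^*(y)\}$ are at distance at most $(y-x)^+$. Thus $g^*(x)+h^*(y)\le\Lambda(y-x)$, and $(g^*,h^*)$ is dominated by an admissible pair.

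Let $F_1,F_2$ be smooth functions with positive derivatives. Call an admissible pair \emph{extremal} if no admissible pair increases one of $\int F_1(g)\dd\nu$, $\int F_2(h)\dd\nu$ without decreasing the other.

\begin{lemma}\label{EL}
Let $(g,h)$ be extremal. Let $\pi_1,\pi_2$ be the probability measures proportional to $F_1'(g)\nu$ and $F_2'(h)\nu$, and let $y=y(x)$ be the increasing map sending $\pi_1$ to $\pi_2$. Then $g,h$ are $C^1$ and, along the graph of this map,
\[g(x)+h(y)=\Lambda(y-x),\qquad h'(y)=-g'(x)=\Lambda'(y-x).\]
\end{lemma}

\begin{proof}
The replacement described above cannot change an extremal pair, so $g,h$ are Lipschitz. We claim that $(g,h)$ maximizes $\int\tilde g\dd\pi_1+\int\tilde h\dd\pi_2$ over admissible pairs $(\tilde g,\tilde h)$. If some pair did better, we could move a constant from one of its functions to the other so that both integrals increase strictly. A short step from $(g,h)$ towards that pair would then contradict extremality.

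The increasing map is an optimal transport for the convex cost $\Lambda$, so Kantorovich duality gives the first equality (see \cite[Chapters 1 and 2]{Villani}). Together with admissibility, it gives the stated derivatives wherever they exist. These expressions are continuous, so $g,h$ are $C^1$.
\end{proof}

The map $y(x)$ is a homeomorphism of $J$, of class $C^2$ and with positive derivative in the interior. An \emph{arc} is a maximal open interval on which $y\ne x$. If there are no arcs, then $g,h$ are constants with sum $\Lambda(0)$. When studying an arc we may assume, by reflection, that $y>x$ on it. We parametrize it by $\theta=(x+y)/2$, write primes for derivatives in $\theta$, and set
\[r=\frac{y-x}2,\quad b=\tan r\tan\theta,\quad z=\artanh r'+\artanh b,\quad\tau=\tanh z.\]
Here $|r'|<1$ and $|b|<1$, because $\frac{\mathrm dy}{\mathrm dx}=\frac{1+r'}{1-r'}$ and $\frac{\cos x}{\cos y}=\frac{1+b}{1-b}$. The change of variables formula becomes
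\begin{equation}\label{MA}
\artanh r'=(d-1)\artanh b+V+\text{const},\qquad V:=\frac12\log\frac{F_1'(g(x))}{F_2'(h(y))}.
\end{equation}
The densities of $\pi_1,\pi_2$ with respect to $\nu$ lie between two positive constants. Comparing tails, we see that the same holds for $\cos x/\cos y$, and hence for $\mathrm dy/\mathrm dx$. So \emph{$z$ is bounded}, in terms of $d$ and those constants only.

\begin{lemma}\label{identity}
Let $p=\Lambda'(2r)$, $\kappa>0$ and $\iota\in\{0,1\}$. Suppose that on an arc $V'=-\kappa r-\delta pr'$, where $\delta$ is a function with $\delta'=-\iota p$. Let $u=u(r)\ge0$ be a bounded solution of
\[\frac{\mathrm du}{\mathrm dr}=p-Ku,\qquad K:=d\cot r+\kappa r+\iota pu,\]
and put $\mathcal A=\sin^dr\,\exp\big(\kappa r^2/2+\iota\int_0^rpu\big)$. Then
\begin{equation}\label{key}
\big(\mathcal A\,(z+u\delta)\big)'=\frac{\mathcal A}{1-b\tau}\Big[d\tan r-\kappa r-\iota pu+K\big(z\tau-b(z-\tau)\big)\Big].
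\end{equation}
The integral of \eqref{key} over the arc is zero, and $z\tau-b(z-\tau)\ge z\tau-|z-\tau|\ge0$.
\end{lemma}

\begin{proof}
The addition formula for $\tanh$ gives
\[r'=\frac{\tau-b}{1-b\tau},\quad 1-b^2=(1+br')(1-b\tau),\quad b'=(1+br')(\tan r+b\tau\cot r).\]
By \eqref{MA}, $z'=d\,b'/(1-b^2)-\kappa r-\delta pr'$. Since $\mathcal A'=Kr'\mathcal A$, the terms containing $\delta$ cancel, and the left side of \eqref{key} equals
\[\mathcal A\Big[d\,\frac{\tan r+b\tau\cot r}{1-b\tau}-\kappa r-\iota pu+Kz\,\frac{\tau-b}{1-b\tau}\Big].\]
This is the right side. At both ends of the arc $\mathcal A\to0$ while $z+u\delta$ stays bounded, so the integral vanishes. Finally, for $z>0$ the inequality $z\tau>z-\tau$ is equivalent to $e^{2z}>1+2z$, and the case $z<0$ follows by symmetry.
\end{proof}

\subsection{An inequality on one sphere}
Write $\langle g\rangle=\Phi^{-1}(\E\,\Phi(g))$ and $L=12(2d+1)/(d+2)$.

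\begin{proposition}\label{twopoint}
Let $t>0$ and $\kappa_0\le\kappa\le d$. Assume that $\kappa=\kappa_0$ or that $t^2>L(\kappa-d+1)$. If $g,h$ are bounded Borel functions on $S^d$ such that
\[g(x)+h(y)\le-\sqrt{t^2-\kappa\dist(x,y)^2}\quad\text{whenever }\kappa\dist(x,y)^2<t^2,\]
then $\langle g\rangle+\langle h\rangle\le-t$.
\end{proposition}

\begin{proof}
\emph{Step $1^\circ$: reductions.} For $0<\eta<t$ define
\[w(\rho)=\min_{s\ge\eta}\frac12\Big(s+\frac{t^2-\kappa\rho^2}s\Big).\]
This function is even, concave and $C^1$, with derivative $-\kappa\rho/\max(w,\eta)$. It is at least $\sqrt{t^2-\kappa\rho^2}$ where that root is defined, with equality where the root is at least $\eta$. If $t^2-\kappa\rho^2<0$, it tends to $-\infty$ as $\eta\to0$. Since $g,h$ are bounded, after an arbitrarily small decrease of $t$ we have $g(x)+h(y)\le-w(\dist(x,y))$ everywhere, for all small $\eta$. So it suffices to treat admissible pairs on $J$ for $\Lambda=-w$.

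If $\kappa=\kappa_0$, let $Q$ be given by Fact \ref{BM} for the latitude. The planar sets
\[\{(s,v):v\le g(Q(s/\sqrt\kappa))\},\qquad\{(s,v):v\ge-h(Q(s/\sqrt\kappa))\}\]
are at distance at least $t$ and have Gaussian measures $\Phi(\langle g\rangle)$ and $\Phi(\langle h\rangle)$. The Gaussian isoperimetric inequality finishes this case.

Now assume $t^2>Ls_0$, where $s_0=\kappa-d+1\in(0,1]$. As $L\ge12$, we may take $\eta^2\le t^2-12s_0$. Among the admissible pairs for which $\langle g\rangle$ and $\langle h\rangle$ are at least their given values, maximize $\langle g\rangle+\langle h\rangle$. We may restrict to $\Lambda'(\pi)$-Lipschitz pairs. These are uniformly bounded below, hence also above, so a maximizer exists. It is extremal for $F_1=F_2=\Phi$. Since $\Lambda(0)=-t$, it remains to show that it has no arc.

\emph{Step $2^\circ$: a bound on the displacement.} On an arc put $\delta=(g(x)-h(y))/2$. Lemma \ref{EL} gives $\delta'=-p$ and $V=(h^2-g^2)/4=w(2r)\delta/2$, so
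\[V'=-pw/2-\delta pr',\qquad pw/2\le\kappa r.\]
Differentiate \eqref{MA} at a maximum of $r$. There $r'=0$, $r''\le0$ and $b'\ge\tan r$, whence $(d-1)\tan r\le\kappa r$. Since $r\cot r\le1-r^2/3$, it follows that
\[s:=\kappa r^2/3\le s_0\]
on the whole arc. Hence $w=\sqrt{t^2-12s}$ and $p=2\kappa r/w$ there, and we are in the setting of Lemma \ref{identity} with $\iota=1$.

\emph{Step $3^\circ$: the contradiction.} The function $0$ is a subsolution of the equation for $u$. The function $u_0=pr/(d+2)$ is a supersolution. Indeed, $p/r$ increases, $r\cot r\ge1-r^2/2$ and $\kappa\ge d/2$, so
\[\frac{\mathrm du_0}{\mathrm dr}+(d\cot r+\kappa r)u_0\ge\frac p{d+2}\big(2+dr\cot r+\kappa r^2\big)\ge p.\]
The solutions that vanish at $r=\ep$ therefore increase, as $\ep\downarrow0$, to a solution with $0\le u\le u_0$. Using $\tan r\ge r\kappa/(\kappa-s)$, we get
\[d\tan r-\kappa r-pu\ge\kappa r\Big[\frac{1-s_0+s}{\kappa-s}-\frac{12s}{(d+2)(t^2-12s)}\Big].\]
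The bracket is positive, because $s/(1-s_0+s)\le s_0$ and so
\[s+\frac{s(\kappa-s)}{(d+2)(1-s_0+s)}\le s+\frac{s_0(\kappa-s)}{d+2}\le s_0\Big(1+\frac{d-1}{d+2}\Big)=\frac{Ls_0}{12}<\frac{t^2}{12}.\]
Thus the right side of \eqref{key} is positive on the arc, although its integral is zero.
\end{proof}

\subsection{Induction on the number of factors}
Fix $L'>L$ and let
\[\kappa(s)=\min\{d,\max\{\kappa_0,d-1+s/L'\}\},\qquad\Psi(s)=\int_0^s\frac{\mathrm dv}{\kappa(v)}.\]
We claim that, for $t>0$ and Borel sets $A,B\subset X$,
\[\dist(A,B)^2\ge\Psi(t^2)\quad\Longrightarrow\quad\Phi^{-1}(\sigma(A))+\Phi^{-1}(\sigma(B))\le-t,\]
with the convention $-\infty+\infty=-\infty$. For $k=0$ one of the sets is empty. For the inductive step, let $\Phi(g(x))$ and $\Phi(h(y))$ be the measures of the sections $A^x,B^y$ over $x,y\in S^d$. Put $\rho=\dist(x,y)$ and $\kappa=\kappa(t^2)$. If $\kappa\rho^2<t^2$, then the monotonicity of $\kappa(\cdot)$ gives
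\[\dist(A^x,B^y)^2\ge\Psi(t^2)-\rho^2\ge\Psi(t^2-\kappa\rho^2),\]
so $g(x)+h(y)\le-\sqrt{t^2-\kappa\rho^2}$ by induction. Truncating both functions to the interval $[-R-t,R]$ preserves this inequality. Proposition \ref{twopoint} applies to the truncations, and letting $R\to\infty$ proves the claim.

Now let $L'\downarrow L$, and from here on use $L'=L$ in $\kappa(\cdot)$. In the notation of Theorem \ref{gauss},
\begin{equation}\label{defect}
d\dist(A,B)^2\le(\alpha+\beta)^2+D\big((\alpha+\beta)^2\big),\qquad D(s):=\int_0^s\Big(\frac d{\kappa(v)}-1\Big)\dd v.
\end{equation}
Since $d/\kappa_0-1\le1/(2d-1)$,
\begin{equation}\label{Dbound}
D(s)\le(d/\kappa_0-1)\min(s,L)\le\min(s,12)/d.
\end{equation}
This is the first assertion of the theorem. For the second, put $s=t\sqrt d$ and $\sigma(f\ge M+t)=\tail(\beta)$. We may assume $0\le\beta<s$. Applying \eqref{defect} with $A=\{f\le M\}$ gives $s-\beta\le D(s^2)/s\le\min(s,12/s)/d$. As $\varphi/\tail\le s+1$ on $[0,s]$,
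\[\log\frac{\tail(\beta)}{\tail(s)}\le(s+1)(s-\beta)\le\frac{12+\sqrt{12}}d<\frac{16}d.\]
This proves Theorem \ref{gauss}. \qed

\section{Deviation from the mean: proofs of Theorems \ref{sphere} and \ref{main}(i)}

\subsection{Two tail estimates}
The first estimate serves for small deviations. Let
\[H(x)=1+\sum_{j\ge1}\frac{x^j}{(2j-1)!!}=1+x+\frac{x^2}3+\frac{x^3}{15}+\cdots.\]

\begin{lemma}\label{stein}
Let $\Theta$ be a centered random variable with a density and finite variance, such that $\E\,\Theta\psi(\Theta)\le v\,\E\psi'(\Theta)$ for all nondecreasing Lipschitz $\psi$. If $f=Q(\Theta)$ with $Q$ nondecreasing and $1$-Lipschitz, then $\P(|f-\E f|\ge t)\le1/H(t^2/v)$.
\end{lemma}

\begin{proof}
We may assume $v=1$ and $\E f=0$. The odd increasing function $\phi(s)=e^{s^2/2}\int_0^se^{-x^2/2}\dd x$ satisfies $\phi'(s)=1+s\phi(s)=H(s^2)$. Let $\tilde f$ be $f$ truncated to $[-t,t]$. Both $\Theta-f$ and $\phi(\tilde f)$ are nondecreasing functions of $\Theta$, so their covariance is nonnegative. Hence
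\[\E f\phi(\tilde f)\le\E\,\Theta\phi(\tilde f)\le\E\big[(1+f\phi(f))\mathbf 1_{|f|<t}\big].\]
This gives $t\phi(t)\P(|f|\ge t)\le\P(|f|<t)$, as required.
\end{proof}

We will use the bounds
\begin{equation}\label{H}
H(x)\ge e^{7x/8}\ \text{ on }[0,0.8],\qquad H(x)\ge e^{2x/3}\ \text{ on }[0,6].
\end{equation}
In each case the ratios of the Taylor coefficients of the two sides form a log-concave sequence starting at $1$. So the coefficients of the difference change sign once, from plus to minus, and it suffices to check the right endpoint. There $H(0.8)>2.04>e^{0.7}$ and $H(6)>58>e^4$.

For large deviations we use the log-Sobolev inequality $\Ent F\le\frac1{2d}\E(|\nabla F|^2/F)$, which holds on $S^d$ \cite{MW} and hence on $X$. For a $\sqrt d$-Lipschitz function $f$ on $X$ set
\[m(\lambda)=\frac1\lambda\log\E e^{\lambda f}-\frac\lambda2,\qquad m(0)=\E f.\]
The Herbst argument \cite{Ledoux} says that $m$ is nonincreasing. A second use of the log-Sobolev inequality recovers the factor $1/\lambda$ that Markov's inequality loses.

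\begin{lemma}\label{mills}
For $\lambda\ge1$ we have $\displaystyle\sigma\big(f\ge\lambda+m(\lambda-1)\big)\le\frac2{\lambda\sqrt e}\,e^{-\lambda^2/2}$.
\end{lemma}

\begin{proof}
Subtract a constant so that $m(\lambda-1)=0$. Then $\E e^{\lambda f-\lambda^2/2}\le1$. For $F=e^{\lambda\min(f,\lambda)}$, the variational formula for entropy and the log-Sobolev inequality give
\[\E\big[F(\lambda f-\lambda^2/2)\big]\le\Ent F\le\tfrac12\lambda^2\,\E[F\mathbf 1_{f<\lambda}].\]
Rearranging and using $x^+\le e^{x-1}$, we get
\[\tfrac12\lambda e^{\lambda^2}\sigma(f\ge\lambda)\le\E\big[(\lambda-f)^+e^{\lambda f}\big]\le e^{\lambda-1}\E e^{(\lambda-1)f}=e^{(\lambda^2-1)/2}.\qedhere\]
\end{proof}

\subsection{The sphere: proof of Theorem \ref{sphere}}
Put $\xi=\sqrt{(n\log n)/3}$, $c=d+\xi$ and $q(t)=\nu([t,\infty))$. Note that $\xi/d$ decreases with $n$. It suffices to prove \eqref{mean}. Indeed, applied to the latitude it gives $2q(t)\le e^{-ct^2/2}$, and then \eqref{med} follows from L\'evy's inequality. The same inequality lets us assume that $f=Q(\Theta)$, where $\Theta$ has law $\nu$, the function $Q$ is nondecreasing and $1$-Lipschitz, and $\E f=0$.

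\smallskip\noindent\emph{Case $1^\circ$: $q(t)>3/16$.} If $d\ge3$, then Fact \ref{BM} lets us use Lemma \ref{stein} for a normal variable, with $v=1/\kappa_0$. We have $cv\le(d+\xi)/(d-\frac12)<7/4$, the worst case being $d=3$. Also $t^2/v\le0.8$, because $q(t)\le\tail(t\sqrt{\kappa_0})$ and $\tail(\sqrt{0.8})<0.186$.

If $d=2$, integration by parts shows that $\Theta$ itself satisfies the hypothesis of the lemma with $v=\pi/2-1$. Indeed,
\[\frac1{\cos\theta}\int_\theta^{\pi/2}s\cos s\dd s=\frac{\pi/2-\theta\sin\theta}{\cos\theta}-1\le\frac\pi2-1,\]
since $\frac\pi2\tan\frac{|\theta|}2\le|\theta|$. Again $cv<7/4$ and $t^2/v\le\arcsin^2(5/8)/v<0.8$. In both situations the first bound in \eqref{H} gives \eqref{mean}.

\smallskip\noindent\emph{Case $2^\circ$: $q(t)\le3/16$.} We claim that
\begin{equation}\label{2512}
\sigma(|f|\ge t)\le\tfrac{25}{12}\,q(t).
\end{equation}
This is clear if both tails are at most $q(t)$. So, by symmetry, assume $P:=\sigma(f\ge t)>q(t)$. Then $P=q(a)$ for some $a<t$ with $Q(a)=t$, and
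\[t=\E\big(Q(a)-Q(\Theta)\big)\le\E(a-\Theta)^+=a+\int_a^\infty q.\]
The function $q$ is log-concave, so $\int_a^\infty q\le q(a)^2/|q'(a)|$. It is also convex on $[0,\infty)$. Hence, if $a\ge0$,
\[q(t)\ge q(a)-|q'(a)|(t-a)\ge P(1-P).\]
If $a<0$, the same computation with $0$ in place of $a$ gives $q(t)\ge1/4$, which is excluded. Thus $P\le1/2$, then $P\le1/4$, and finally $P\le\frac43q(t)$. The Lipschitz condition and log-concavity give $\sigma(f\le-t)\le q(2t-a)\le q(t)^2/P$. Since $\frac43+\frac34=\frac{25}{12}$, this proves \eqref{2512}. The proof is completed by the next lemma, which is verified in Appendix \ref{app:cap}. \qed

\begin{lemma}\label{cap}
If $n\ge3$ and $q(t)\le3/16$, then $\frac{25}{12}q(t)\le e^{-(d+\xi)t^2/2}$.
\end{lemma}

\subsection{Products: proof of Theorem \ref{main}(i)}
Since $X$ has finite diameter, it suffices to prove the following uniform statement.

\begin{proposition}\label{margin}
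For every $R>0$ there is $\eta>0$ such that \eqref{med} and \eqref{mean} hold with $c=(1+\eta)d$ whenever $n\ge3$, $k\ge1$ and $dt^2\le R$.
\end{proposition}

\begin{proof}
We have $\kappa_0\ge\pi d/4$ for $d\ge2$. If $dt^2\le6$, then Fact \ref{BM}, Lemma \ref{stein} and \eqref{H} bound the left side of \eqref{mean} by $e^{-\pi dt^2/6}$. If $dt^2\ge6$, then Lemma \ref{mills}, applied to $\pm\sqrt d\,f$, bounds it by $\frac4{\sqrt{6e}}e^{-dt^2/2}$. As $\pi>3$ and $6e>16$, this settles \eqref{mean}.

For \eqref{med}, define $G(s)\ge0$ by $2\tail(\sqrt s)=e^{-(s+G(s))/2}$. We check in Appendix \ref{app:G} that
\begin{equation}\label{GD}
\inf_{d\ge2}\ \inf_{0<s\le2R}\frac{G(s)-D(s)}s>0.
\end{equation}
Write $\sigma(f\ge M+t)=\tail(\sqrt s)$. If $s>2R$, then \eqref{med} holds even with $c=2d$. Otherwise \eqref{GD}, \eqref{Dbound} and \eqref{defect} give $s+G(s)\ge(1+\eta)(s+D(s))\ge(1+\eta)dt^2$ for some $\eta=\eta(R)>0$.
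\end{proof}

\section{The optimal exponent: proof of Theorem \ref{main}(ii)}\label{sec:opt}

Put $N=kd^2/a_n$. Then $N\ge kd$, and $N$ is comparable to $nk$. We have to show that
\[\frac{c(n,k)}d-1\sim\sqrt{\frac{\log N}{3N}}\qquad\text{as }N\to\infty.\]

\subsection{The lower bound}
We need the exact rate at which the function $m$ decreases. The proof is in Appendix \ref{app:cubic}.

\begin{lemma}\label{cubic}
For each $\ep>0$ there is $\vartheta\in(0,1)$ such that, for all $n\ge3$, $k\ge1$ and all $\sqrt d$-Lipschitz $f$ on $X$,
\[m(\lambda)\le m(\vartheta\lambda)-(1-\ep)\frac{\lambda^3}{12N}\qquad\text{for }0<\lambda\le\vartheta\sqrt N.\]
\end{lemma}

Let $f$ be $\sqrt d$-Lipschitz and let $M$ be its mean or a median. For the median, \eqref{gtail} gives $\E e^{\lambda(f-M)}\le e^8\E e^{\lambda Z^+}\le2e^8e^{\lambda^2/2}$. So in both cases $m(\lambda)\le M+9/\lambda$ for all $\lambda>0$. It suffices to bound from below
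\[\mathcal R(s):=-\frac2{s^2}\log\big(2\sigma(f\ge M+s)\big)-1,\qquad0<s\le\pi\sqrt N,\]
since larger deviations do not occur and \eqref{mean} follows by adding the two tails.

Fix a small $\ep$. By Proposition \ref{margin} we may assume that $s$, like $N$, is large in terms of $\ep$. Let $\bar s=\min(s-2,\vartheta\sqrt N)$ and $\lambda=s+M-m(\bar s)$. By Lemma \ref{cubic},
\[\lambda-s\ge(1-\ep)\frac{\bar s^3}{12N}-\frac9{\vartheta\bar s}\ge-1.\]
Thus $\lambda-1\ge\bar s$ and $\lambda+m(\lambda-1)\le M+s$. The ratio $s/\bar s$ is bounded in terms of $\ep$, so Lemma \ref{mills} yields
\[\mathcal R(s)\ge(1-\ep)\frac{\bar s^3}{6Ns}+\frac{\log s^2-O_\ep(1)}{s^2}.\]
If $\bar s=\vartheta\sqrt N$, this is at least a positive constant depending only on $\ep$. Otherwise
\[\mathcal R(s)\ge(1-2\ep)\Big(\frac{s^2}{6N}+\frac{\log s^2}{s^2}\Big)\ge(1-2\ep)\sqrt{\frac{\log N}{3N}}.\]
For $s^2\ge\sqrt N$ the last step is the arithmetic-geometric mean inequality. For $s^2\le\sqrt N$ the second term alone is at least $\log N/(2\sqrt N)$, which suffices. \qed

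\subsection{The upper bound}
Passing to a subsequence, we may assume that $n\to\infty$ or that $n$ is fixed. Put $\ell=0$ in the first case and $\ell=-n/(n+1)$ in the second. Suppose that \eqref{med} or \eqref{mean} holds with exponent $c\ge d$. Replacing $c$ by $\min(c,2d)$, we may assume $c\le2d$. Define $\ep>0$ and two functions on $J$ by
\begin{gather*}
\ep^4=\frac{3n^2\log N}{kd^2a_n}\asymp\frac{\log N}N,\\
\psi(x)=\ep\sin x+\frac{\ell\ep^2}2\Big(\sin^2x-\frac1n\Big),\qquad\tilde\psi(y)=\min_{x\in J}\Big(\psi(x)+\frac{(y-x)^2}2\Big).
\end{gather*}
Let $\theta_1,\dots,\theta_k$ be the latitudes on $X$, and set $U=\sum\psi(\theta_i)$, $S=\sum\tilde\psi(\theta_i)$ and
\[s_*=\frac k2\int\psi'^2\dd\nu\sim\frac{kd\ep^2}{2n}=\frac1{2d}\sqrt{3N\log N}.\]
Then $\E U=0$ and $\Var U=O(s_*/d)$. We claim that
\begin{equation}\label{Stail}
\sigma(S\ge s)=O(e^{-cs})\qquad\text{for }s\ge s_*/2.
\end{equation}
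Let $B=\{S\ge s\}$, which we may assume nonempty. By the definition of $\tilde\psi$, we have $\dist(\cdot,B)^2\ge2(s-U)$. The median of $U$ is $0$ if $\ell=0$, and it is $O(\ep)$ for fixed $n$ by the Berry--Esseen theorem. So \eqref{Stail} follows from \eqref{med}, applied to the distance to the set where $U$ is at most its median. If instead \eqref{mean} holds, apply it to $\dist(\cdot,B)$. The inequality $\sqrt{(1-x)^+}\ge1-x/2-x^2/2$ gives
\[\tfrac12\big(\E\dist(\cdot,B)\big)^2\ge s-\Var(U)/s=s-O(1/d),\]
and \eqref{Stail} follows again.

Next we bound the tail of $S$ from below. For small $\ep$ the map $T(x)=x+\psi'(x)$ is an increasing diffeomorphism of $J$, and $\tilde\psi\circ T=W:=\psi+\psi'^2/2$. Put
\[\chi=\log T'+(d-1)\log\frac{\cos T}{\cos x}+d\cdot W.\]
Changing variables in each coordinate, we obtain for every interval $J_0$
\begin{equation}\label{change}
\E\big[e^{d\cdot S}\mathbf 1_{S\in J_0}\big]=\E\big[e^{\sum\chi(\theta_i)}\mathbf 1_{\sum W(\theta_i)\in J_0}\big].
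\end{equation}
The sum $\sum W(\theta_i)$ has mean $s_*$ and variance $O(s_*/d)$. A Taylor expansion, given in Appendix \ref{app:taylor}, shows that
\begin{equation}\label{chi}
k\,\E\chi\sim-\tfrac14\log N,\qquad k\Var\chi=O(\log N).
\end{equation}
By Chebyshev's inequality there is an interval $J_0$, centered at $s_*$ and of length $O(\sqrt{s_*/d})=o(s_*)$, for which \eqref{change} is at least $N^{-1/4-o(1)}$. This interval is covered by $N^{1/4+o(1)}$ intervals of length $1/d$. Applying \eqref{Stail} on each of them gives
\[N^{-1/4-o(1)}\le N^{1/4+o(1)}e^{-(1-o(1))(c-d)s_*}.\]
Hence $c-d\le(1+o(1))\frac{\log N}{2s_*}=(1+o(1))\,d\sqrt{\frac{\log N}{3N}}$. This proves Theorem \ref{main}. \qed

\begin{remark}
Fix $n\ge2$ and $t>0$, and take instead $\ell=0$ and $\ep=t\sqrt{n/(kd)}$. Then $\tilde\psi=\ep\sin-\frac12\ep^2\cos^2+O(\ep^3)$, so as $k\to\infty$ the law of $S$ tends to the normal law with mean $-t^2/2$ and variance $t^2/d$. The set $\{S\ge t^2/2\}$ is at distance at least $t$ from the set $\{U\le0\}$ of measure $\frac12$, and its measure tends to $\tail(t\sqrt d)$. This is the sharpness of \eqref{gtail} stated in the introduction. \qed
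\end{remark}

\section{Appendix}

In the first two subsections we use the reverse Minkowski inequality with exponent $-\frac12$: the functional $\phi\mapsto(\int\phi^{-1/2})^{-2}$ is superadditive on positive functions.

\subsection{Proof of Lemma \ref{cap}}\label{app:cap}
We may assume $t<\pi/2$. The substitution $\cos\theta=s\cos t$ and the reverse Minkowski inequality give
\[2q(t)=\frac{\cos^dt}I\int_0^1\frac{s^{d-1}\dd s}{\sqrt{\sin^2t+(1-s^2)\cos^2t}}\le\frac{\cos^dt}{\sqrt{1+(d^2I^2-1)\sin^2t}}.\]
Here $d^2I^2-1=\frac\pi2\kappa_0(d+1)-1\ge\frac32d$. Indeed, the values for $d=2,3$ are $3$ and $9\pi^2/16-1$, and for $d\ge4$ we use $\kappa_0(d+1)\ge d+\frac12$. Put $x=t^2$. Since $-2\log\cos t\ge x+x^2/6$ and $2\log\frac{25}{24}<0.082$, it suffices to show that
\begin{equation}\label{capgoal}
\log\big(1+\tfrac32d\sin^2\sqrt x\big)\ge\xi x-dx^2/6+0.082.
\end{equation}
The density of $\nu$ is at most $\sqrt{d/(2\pi)}$, so $q(t)\le3/16$ implies $x\ge x_0:=0.6/d$. The right side of \eqref{capgoal} is at most $\xi\min(x,x_1)+0.082$, where $x_1=3\xi/(2d)>x_0$. The left side is increasing and concave. It is therefore enough to compare it with $\xi x+0.082$ at $x_0$ and $x_1$.

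We use $\xi/d\le0.525$ and $\sin^2\sqrt x\ge x(1-x/3)$. At $x_0$ the left side is at least $\log1.81>0.315+0.082$. At $x_1\le0.79$ it is at least $\log(1+0.95\sqrt{n\log n})$, while
\[e^{\xi x_1+0.082}=e^{0.082}\,n^{1/(2d)}\sqrt n\le e^{0.082}\,3^{1/4}\sqrt n<1.43\sqrt n.\]
Finally, $n^{-1/2}+0.95\sqrt{\log n}$ increases with $n$ and exceeds $1.57$ at $n=3$. \qed

\subsection{Proof of \eqref{GD}}\label{app:G}
We have $G(s)=\log(\frac\pi2\mathcal H^2)$, where $\mathcal H=(\varphi/\tail)(\sqrt s)$. Since $1/\mathcal H=\int_0^\infty(s+2v)^{-1/2}e^{-v}\dd v$, the reverse Minkowski inequality gives $G(s)\ge\log(1+\pi s/2)$, a concave function of $s$.

If $d\ge3$, then $D(s)\le\min(s/5,3)$ by \eqref{Dbound}; for $d=3$ note that $16.8\,(3\pi/8-1)<3$. This suffices, because $\log(1+15\pi/2)>3.2$.

Let $d=2$, so that $L=15$. The range $s\le10$ is covered by $\log(1+5\pi)>2.8>10(4/\pi-1)$. For $s\ge10$, Sampford's inequality $\mathcal H\ge(3\sqrt s+\sqrt{s+8})/4$ \cite{Sampford} gives $\mathcal H^2\ge s+\frac32$. On $[10,15]$,
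\[D(s)=30-\frac{60}\pi+30\log\frac{2(15+s)}{15\pi}-s,\]
and $D$ is constant afterwards. On that interval the derivative of $\log(\frac\pi2(s+\frac32))-D(s)$ has the sign of $s^2-12.5s-7.5$. So the minimum is at $s=13.073\ldots$, where the first term exceeds $3.13$ and $D(s)<3.09$. \qed

\subsection{Proof of Lemma \ref{cubic}}\label{app:cubic}
Since $m$ is nonincreasing, decreasing $\vartheta$ weakens the assertion. So it suffices to treat all sufficiently large $d$ at once, and then each remaining $d$ separately.

\smallskip\noindent\emph{Large $d$.} Letting $p\to2$ in \cite[Theorem 1]{DE} gives the improved log-Sobolev inequality
\[\Ent(F^2)\le\frac2\gamma\log\Big(1+\frac\gamma d\,\E|\nabla F|^2\Big),\qquad\gamma=\frac{4d-1}{(d+2)^2},\]
for $F$ on $S^d$ with $\E F^2=1$. By subadditivity of entropy and Jensen's inequality, it holds on $X$ with $\gamma/k$ in place of $\gamma$. Take $F^2$ proportional to $e^{\lambda f}$ and put $N_1=4k/\gamma$. Then
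\[m'(\lambda)\le\frac{N_1}{2\lambda^2}\log\Big(1+\frac{\lambda^2}{N_1}\Big)-\frac12\le-\frac{\lambda^2}{4N_1}+\frac{\lambda^4}{6N_1^2}.\]
Since $N_1/N\to1$ as $d\to\infty$, integration gives the assertion.

\smallskip\noindent\emph{Fixed $d$.} Fix $\mu>0$. In the rest of this proof, constants may depend on $d$ and $\mu$. For $0\le\eta\le1$ let $\kappa=d+\eta$ and $\Lambda(\rho)=\kappa\rho^2/2$. Let $\Delta(\eta)$ be the maximum over admissible pairs of
\begin{equation}\label{functional}
\frac1{1+\mu}\log\E e^{(1+\mu)h}-\frac1\mu\log\E e^{-\mu g}.
\end{equation}
This is the functional of Hamilton--Jacobi hypercontractivity \cite{BGL}. It is unchanged when a constant is moved from $g$ to $h$, so the maximum is attained. We claim that
\begin{equation}\label{Delta}
\Delta(\eta)\le(1+o(1))\frac{3\eta^2}{4a_n}\qquad\text{as }\eta\to0.
\end{equation}

\emph{Step $1^\circ$: the identity.} A maximizer is extremal for $F_1(s)=-e^{-\mu s}$ and $F_2(s)=e^{(1+\mu)s}$. By Lemma \ref{EL}, the hypotheses of Lemma \ref{identity} hold on each arc with $\iota=0$, $p=2\kappa r$ and $\delta=\mu+\frac12$. We take $u=\mathcal A^{-1}\int_0^rp\mathcal A$, so that $u\sim2\kappa r^2/(d+2)$ as $r\to0$. The function $z$ is bounded uniformly in $\eta$. Therefore $1-b\tau\asymp1$ and $z\tau-|z-\tau|\asymp z^2$. Also $\mathcal A\asymp r^d$ and $K\ge d/r$. Let $\bar r$ be the maximum of $r$ on the arc. Integrating \eqref{key}, first over the whole arc and then over a part of it, gives
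\begin{equation}\label{apriori}
\int(r^{d+3}+r^{d-1}z^2)\dd\theta=O(\eta\bar r^{d+1}),\qquad\mathcal A\,(z+u\delta)=O(\eta\bar r^{d+1}).
\end{equation}
For $\eta=0$ there are thus no arcs, and $\Delta(0)=0$. Since $|r'|<1$, we also get $\bar r\to0$ as $\eta\to0$.

\emph{Step $2^\circ$: the shape of an arc.} Let $Y=(\sin r/\sin\bar r)^{d+1}$ on the arc and $Y=0$ elsewhere on $J$. Since $|r'+b|\le2|z|$, \eqref{apriori} shows that $Y'+(d+1)Y\tan\theta$ has $L^2$ norm $O(\sqrt\eta)$. Solving this linear equation from $\theta=0$ gives $Y=Y(0)\cos^{d+1}\theta+O(\sqrt\eta)$ uniformly on $J$. As $\max Y=1$, we conclude that $r/\bar r\to\cos\theta$ uniformly. In particular, for small $\eta$ every arc contains $\theta=0$, so there is at most one arc. The oscillation of $g$ is then $O(\bar r)$, and
\[\int(y-x)^2\dd\pi_1=(1+o(1))\frac{4d}{d+1}\,\bar r^2.\]

\emph{Step $3^\circ$: the height of the arc.} By \eqref{apriori} and Step $2^\circ$, $\bar r^2=O(\eta)$. Suppose that $\bar r^2/\eta\to\zeta>0$ along a sequence $\eta\to0$. At each interior $\theta$ we have $b\to0$ and, by \eqref{apriori},
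\[\frac z{\bar r^2}\to-\frac{(1+2\mu)d}{d+2}\cos^2\theta.\]
Divide the integral of \eqref{key} by $\eta\bar r^{d+1}$, writing $d\tan r-\kappa r=d(\tan r-r)-\eta r$. Use dominated convergence for the term $-\eta r$ and Fatou's lemma for the others. This gives
\[\zeta\Big(\frac d3+\frac{d^3}{(d+2)^2}\Big)\le\frac{\int_J\cos^{d+1}\theta\dd\theta}{\int_J\cos^{d+3}\theta\dd\theta}=\frac{d+3}{d+2},\]
which simplifies to $\frac{4d}{d+1}\zeta\le3/a_n$. Hence, with or without an arc, $\int(y-x)^2\dd\pi_1\le(3/a_n+o(1))\eta$.

The function $\Delta$ is Lipschitz, and the pair $(sg,sh)$ is admissible for $s\kappa$. Differentiating \eqref{functional} in $s$ at $s=1$ therefore gives, for almost every $\eta$,
\[\kappa\Delta'(\eta)=\int g\dd\pi_1+\int h\dd\pi_2=\frac\kappa2\int(y-x)^2\dd\pi_1.\]
Integrating proves \eqref{Delta}.

\emph{Step $4^\circ$: conclusion.} By the rearrangement in Section \ref{sec:pairs}, the bound $\Delta(\eta)$ also applies to pairs on $S^d$. Applying it in one coordinate at a time, we see that \eqref{functional} is at most $k\Delta(\eta)$ for continuous functions on $X$ with $g(x)+h(y)\le\frac\kappa2\dist(x,y)^2$. For $s>0$, one such pair is $h=sf$, $g=-sf-s^2d/(2\kappa)$. It yields
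\[s\big(m((1+\mu)s)-m(\mu s)\big)\le-\frac{s^2\eta}{2(d+\eta)}+k\Delta(\eta).\]
Choose $\eta=ds^2/(3N)$. By \eqref{Delta}, the right side is at most $-(1-o(1))s^4/(12N)$ as $s^2/N\to0$. Taking $\lambda=(1+\mu)s$, with $\mu$ small in terms of $\ep$, finishes the proof. \qed

\subsection{Proof of \eqref{chi}}\label{app:taylor}
Write $y=\sin x$ and $v=\ep+\ell\ep^2y$, so that $\psi'=v\cos x$ and $\psi''=-\ep y+\ell\ep^2(1-2y^2)$. The ratio $\cos T/\cos x=\cos\psi'-vy\,\frac{\sin\psi'}{\psi'}$ is a smooth function of $(\ep,y)$ equal to $1+O(\ep)$. Hence, uniformly in $x$ and $n$,
\begin{align*}
-\chi={}&-\psi''+\frac{\psi''^2}2-\frac{\psi''^3}3+\frac{\psi''^4}4-d\Big(\psi+\frac{\psi'^2}2\Big)\\
&+(d-1)\Big(vy+\frac{v^2}2+\frac{v^3y}3+\frac{v^4(1+2y^2)}{12}\Big)+O(d\ep^5).
\end{align*}
Under $\nu$ the odd moments of $y$ vanish, $\E y^2=1/n$ and $\E y^4=3/(n(n+2))$. Taking expectations gives
\[-\E\chi=\ep^4\Big[\frac{n-1}{n(n+2)}\Big(\frac{n+1}2\ell^2+n\ell\Big)+\frac{n^2-4}{12n}+\frac3{4n(n+2)}\Big]+O(d\ep^5).\]
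For $\ell=-n/(n+1)$ the bracket equals $d^2a_n/(12n^2)$. For $\ell=0$ it is asymptotic to this quantity as $n\to\infty$. By the choice of $\ep$, this is the first part of \eqref{chi}.

The terms linear in $\ep$ cancel in the expansion, so $\chi$ differs from a constant by $O\big(\ep^2(1+dy^2)+d\ep^3|y|+d\ep^5\big)$. Thus $k\Var\chi=O(k\ep^4+kd\ep^6+kd^2\ep^{10})=O(\log N)$. \qed

\end{document}
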